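\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\U{\mathcal U}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem 1}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{quest}{Question}

\title[Bounded rank and finite generation]{Bounded rank and finite generation in pseudofinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Palac\'in's theorem that a finitely generated group with the same first-order theory as an ultraproduct of finite groups of bounded Pr\"ufer rank is finite. Apart from one standard consequence of the classification of finite simple groups, it uses only textbook algebra and model theory.
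\end{abstract}

\maketitle

\section{Introduction}

An infinite group is {\em pseudofinite} if it satisfies every first-order sentence that holds in all finite groups. Sabbagh observed that such a group cannot be both abelian and finitely generated, because squaring is injective but not surjective on a non-trivial free abelian group. He asked whether commutativity is needed.

\begin{quest}
Can a pseudofinite group be finitely generated?
\end{quest}

The answer is negative in several classes of groups. Extending work of Kh\'elif, Ould Houcine and Point \cite{OP} ruled out solvable-by-(finite exponent) groups. Karhum\"aki \cite{Kar} ruled out groups of finite centralizer dimension, and Hempel and Karhum\"aki \cite{HK} those whose definable sections satisfy a uniform chain condition on centralizers up to finite index.

This note concerns the following result of Palac\'in \cite[Theorem 1]{Pal}. Here a finite group has {\em (Pr\"ufer) rank} at most $r$ if each of its subgroups has a generating set of size at most $r$.

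\begin{theorema}
Let $r$ be a positive integer. If a finitely generated group is elementarily equivalent to an ultraproduct of finite groups of rank at most $r$, then it is finite.
\end{theorema}

The proof in \cite{Pal} splits the group by means of Wilson's formula for the solvable radical. Besides the classification of finite simple groups, it then uses the Nikolov--Segal theorems on the width of commutator and power words, Zelmanov's solution of the restricted Burnside problem, Segal's theorem on groups of finite upper rank, and the structure theory of definably simple pseudofinite groups.

Of these tools we keep only the classification, which enters once, in Lemma \ref{L:Semi}. The others are replaced by two observations. First, in a finite group of rank at most $r$, a maximal abelian normal subgroup is the centralizer of $r$ elements. This provides all the definable subgroups we need. Second, an ultraproduct of $n$-generator abelian groups is an $n$-generator module over an ultrapower of $\Z$. A variant of Sabbagh's argument shows that no finitely generated group of automorphisms of such a module is pseudofinite, see Proposition \ref{P:Main}, and this deals with abelian and semisimple sections alike. The further results of \cite{Pal}, under other rank hypotheses, are neither used nor reproved here.

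\section{Preliminaries on finite and linear groups}

Definable means definable with parameters in the language of groups, and a quantity is {\em $r$-bounded} if it is bounded by a function of $r$. Let $T_r$ be the set of sentences true in all finite groups of rank at most $r$. We allow its models to be finite.

\begin{fact}\label{F:Model}
Let $G$ be a model of $T_r$.
\begin{enumerate}[(i)]
\item The group $G$ embeds elementarily into an ultraproduct of finite groups of rank at most $r$.
\item If $N\trianglelefteq H$ are definable subgroups of $G$, then $H/N$ is a model of $T_r$.
\end{enumerate}
\end{fact}

Part (i) is a form of Frayne's theorem, valid for the theory of any class of structures; see \cite[Section 2]{OP}. For (ii), note that rank does not increase on passing to a section of a finite group. Hence, given $\sigma\in T_r$ and two formulas, $T_r$ contains the sentence saying that every section defined by instances of these formulas satisfies $\sigma$.

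A group is {\em semisimple} if its only abelian normal subgroup is the trivial one. This is a first-order property: it says that no non-trivial element commutes with all its conjugates. The next lemma rests on well-known bounds; compare \cite[Lemmas 3.1 and 3.2]{Pal} and \cite[Section 6]{AGKS}. The properties of groups of Lie type quoted in the proof can be found in \cite{Car} and \cite[Chapter 2]{GLS}.

\begin{lemma}\label{L:Semi}
A finite semisimple group $H$ of rank at most $r$ embeds into $\Aut(V)$ for some abelian group $V$ with an $r$-bounded number of generators.
\end{lemma}

\begin{proof}
We first prove this for a non-abelian simple group $S$ of rank at most $r$, and show also that $|\Out(S)|$ is $r$-bounded. Finitely many groups may be disregarded. Since $\Alt(m)$ contains $(\Z/3\Z)^{\lfloor m/3\rfloor}$, it is a section of $S$ only for $r$-bounded $m$. By the classification, we may therefore assume that $S$ is of Lie type ${}^tX_\ell(q)$, where $t\le 3$ and $q=p^f$ with $p$ prime. Either $\ell\le 8$, or $S$ is classical and its Weyl group contains $\Alt(\lfloor \ell/2\rfloor)$. Thus $\ell$ is $r$-bounded. Some root subgroup contains the additive group of $\F_q$, so $f\le r$. Now $S$ acts faithfully on the Lie algebra of type $X_\ell$ over $\F_{q^t}$, whose dimension over $\F_p$ is bounded in terms of $\ell$ and $f$. The order of $\Out(S)$ is also bounded in terms of $\ell$ and $f$, as every automorphism is a product of an inner, a diagonal, a field and a graph automorphism.

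In general, the socle $N$ of $H$ is a direct product $S_1\times\dots\times S_k$ of non-abelian simple groups, and $C_H(N)=1$. Each $S_j$ has even order, so $k\le r$. Hence
$$
[H:N]\le |\Out(N)|\le k!\,|\Out(S_1)|\cdots|\Out(S_k)|
$$
is $r$-bounded. Let $W$ be the direct sum of the modules found above for the $S_j$. Then $N$ acts faithfully on $W$, and the induced module $V=\Z H\otimes_{\Z N}W$ is as required.
\end{proof}

We also need two classical properties of linear groups \cite[Chapter 4]{We}.

\begin{fact}\label{F:Linear}
Let $\Gamma$ be a finitely generated subgroup of $\GL_n(F)$, where $F$ is a field. Then the torsion elements of $\Gamma$ have bounded order, and $\Gamma$ is finite if it is periodic.
\end{fact}

The first assertion follows from Selberg's lemma in the form valid in all characteristics: in some subgroup of finite index, every torsion element is unipotent. The second is Schur's theorem. Both extend to modules, as does Malcev's theorem on residual finiteness. This is known from the work of Wehrfritz \cite{We2}, but we include a direct proof.

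\begin{lemma}\label{L:Module}
Let $M$ be a finitely generated module over a commutative ring $R$, and let $\Gamma\le\Aut_R(M)$ be finitely generated. Then $\Gamma$ is residually finite, its torsion elements have bounded order, and it is finite if it is periodic.
\end{lemma}

\begin{proof}
Fix generators $m_1,\dots,m_n$ of $M$, and write their images under a finite symmetric generating set of $\Gamma$ as linear combinations of $m_1,\dots,m_n$. Let $R_0$ be the subring generated by the coefficients. Then $\Gamma$ preserves $\sum_i R_0m_i$ and acts faithfully on it. So we may assume that $R$ is a finitely generated ring. In particular, $R$ is Noetherian and $R/\m$ is finite for every maximal ideal $\m$ \cite[Chapter 7, Exercise 6]{AM}.

Given $1\ne g\in\Gamma$, choose $x\in M$ with $gx\ne x$, and a maximal ideal $\m$ containing the annihilator of $gx-x$. By Krull's intersection theorem \cite[Theorem 10.17]{AM}, each element of $\bigcap_s\m^sM$ is annihilated by an element of $1+\m$. Hence $gx-x\notin\m^sM$ for some $s$, and $g$ acts non-trivially on the finite module $M/\m^sM$. Thus $\Gamma$ is residually finite.

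If $M\ne0$, let $\p$ be maximal among the annihilators of its non-zero elements. Then $\p$ is prime, and $M_1=\{x\in M:\p x=0\}$ is non-zero, $\Gamma$-invariant and torsion-free over $R/\p$. Repeating this in $M/M_1$, and so on, we obtain by Noetherianity a $\Gamma$-invariant series
$$
0=M_0<M_1<\dots<M_k=M
$$
in which each factor is a finitely generated torsion-free module over a domain. Passing to fields of fractions, we see that Fact \ref{F:Linear} applies to the group induced by $\Gamma$ on each factor. Let $U$ be the normal subgroup of $\Gamma$ acting trivially on all the factors; it is nilpotent. If $\Gamma$ is periodic, then $\Gamma/U$ is finite. In that case $U$ is finitely generated, periodic and nilpotent, so $\Gamma$ is finite.

Finally, the torsion elements of $\Gamma/U$ have bounded order by Fact \ref{F:Linear}, so it remains to consider those of $U$. The elements of finite additive order in $M$ form a finitely generated submodule, which is therefore killed by some integer $c\ge1$. Suppose that a torsion element $u\in U$ fixes $M_{j-1}$ pointwise, and let $x\in M_j$. Then $u^sx=x+s(ux-x)$ for all $s\ge1$. Hence $ux-x$ has finite additive order, and $u^cx=x$. By induction on $j$, every torsion element of $U$ has order dividing $c^k$.
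\end{proof}

\section{Proof of the Theorem}

We begin with the subgroup that takes the place of the solvable radical.

\begin{lemma}\label{L:Max}
Every model of $T_r$ has a definable subgroup which is maximal among its abelian normal subgroups.
\end{lemma}

\begin{proof}
Let $H$ be a finite group of rank at most $r$, let $A$ be a maximal abelian normal subgroup, and put $C=C_H(A)$. From $A\le C$ we get $C_H(C)\le C$. So $C_H(C)=Z(C)$ is an abelian normal subgroup containing $A$, and hence equals $A$. Taking generators $c_1,\dots,c_r$ of $C$, we obtain $A=C_H(c_1,\dots,c_r)$.

In any group, an abelian normal subgroup $A$ is maximal if and only if it contains every element that centralizes $A$ and commutes with all its own conjugates. Therefore the statement that the centralizer of some $r$ elements is a maximal abelian normal subgroup is a first-order sentence. We have just shown that it belongs to $T_r$.
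\end{proof}

The next result needs no assumption on ranks. Over a field it also follows from \cite[Theorem 1.2]{Kar}, since linear groups have finite centralizer dimension.

\begin{prop}\label{P:Main}
Let $\Gamma$ be a finitely generated group of automorphisms of a finitely generated module over a commutative ring. If $\Gamma$ satisfies every sentence true in all finite groups, then it is finite.
\end{prop}

\begin{proof}
For all positive integers $e$ and $n$, every finite group satisfies
$$
\big(\forall x\ (x^{en}=1\rightarrow x^e=1)\big)\ \rightarrow\ \big(\forall x\,\exists y\ \ x^e=y^n\big).
$$
Indeed, the premise makes the $n$th power map injective on each finite cyclic group $\langle x^e\rangle$, and hence surjective on it.

By Lemma \ref{L:Module}, there is some $e\ge1$ such that $x^e=1$ for every torsion element $x$ of $\Gamma$. For this $e$, the premise holds in $\Gamma$ for all $n$. Thus, for any $x\in\Gamma$, the element $x^e$ is an $n$th power for all $n$, and so has trivial image in every finite quotient of $\Gamma$. As $\Gamma$ is residually finite, $x^e=1$. Hence $\Gamma$ is periodic, and it is finite by the same lemma.
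\end{proof}

\begin{cor}\label{C:Main}
Let $G$ be a finitely generated model of $T_r$.
\begin{enumerate}[(i)]
\item If $A$ is a definable abelian normal subgroup, then $G/C_G(A)$ is finite.
\item If $G$ is semisimple or abelian, then $G$ is finite.
\end{enumerate}
\end{cor}

\begin{proof}
By Fact \ref{F:Model}, we have $G\preceq G^*=\prod_\U G_i$ for some finite groups $G_i$ of rank at most $r$. Let $R$ be the ring $\prod_\U\Z$. If the $V_i$ are $n$-generator abelian groups, then $\prod_\U V_i$ is an $n$-generator $R$-module, on which $\prod_\U\Aut(V_i)$ acts faithfully and $R$-linearly.

(i) The formula defining $A$ defines in $G^*$ a subgroup $A^*=\prod_\U A_i$. By \L o\'s's theorem, $A_i$ is an abelian normal subgroup of $G_i$ for almost all $i$. These subgroups are generated by $r$ elements, so $A^*$ is a finitely generated $R$-module, on which $G$ acts $R$-linearly by conjugation. Since $G\preceq G^*$, the kernel of this action is $C_G(A)$. This subgroup is definable, so $G/C_G(A)$ is a model of $T_r$, and Proposition \ref{P:Main} applies to it.

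(ii) If $G$ is semisimple, then so are almost all $G_i$. For these, Lemma \ref{L:Semi} gives faithful actions on abelian groups $V_i$ with boundedly many generators, so $G$ acts faithfully on the finitely generated $R$-module $\prod_\U V_i$. If $G$ is abelian, then it is a finite product of cyclic groups and acts faithfully on some $\mathbb C^n$ by diagonal matrices. In both cases Proposition \ref{P:Main} applies.
\end{proof}

It remains to cut the group into pieces covered by the corollary. Two applications of Lemma \ref{L:Max} suffice.

\begin{proof}[Proof of Theorem 1]
Let $G$ be a group as in the statement. By \L o\'s's theorem it is a model of $T_r$, and so are all its definable sections. By Lemma \ref{L:Max}, there are definable normal subgroups $A\le B$ of $G$ such that $A$ is maximal abelian normal in $G$ and $B/A$ is maximal abelian normal in $G/A$. Note that $Z(B)\le A$, since $AZ(B)$ is abelian and normal in $G$. Consider the definable normal subgroups
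$$
K=\{g\in G : [A,g]=1 \text{ and } [B,g]\le A\}
\qquad\text{and}\qquad L=K\cap B,
$$
which give a series
$$
1\le A\le L\le K\le G.
$$
Corollary \ref{C:Main}(i), applied to $A$ in $G$ and to $B/A$ in $G/A$, shows that $K$ has finite index in $G$. Moreover $[[B,K],K]\le[A,K]=1$, so the derived subgroup $K'$ centralizes $B$ by the three subgroups lemma.

We claim that $K/L$ is semisimple. Otherwise it has a non-trivial abelian normal subgroup. The finitely many $G$-conjugates of this subgroup are all normal in $K/L$, so they generate a solvable normal subgroup of $G/L$. Let $X/L$ be the last non-trivial term of its derived series. Then $X$ is normal in $G$, we have $L<X\le K$, and
$$
X'\le K'\cap B\le Z(B)\le A.
$$
Thus $X/A$ is an abelian normal subgroup of $G/A$ which centralizes $B/A$. The maximality of $B/A$ gives $X\le K\cap B=L$, a contradiction.

Since subgroups of finite index inherit finite generation, we can now apply Corollary \ref{C:Main}(ii) three times. The group $K$ is finitely generated, so its semisimple quotient $K/L$ is finite. Then $L$ is finitely generated, so its abelian quotient $L/A$ is finite. Then the abelian group $A$ is finitely generated, so it is finite too. Therefore $G$ is finite.
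\end{proof}

\begin{remark}
For ultraproducts of finite solvable groups of bounded rank, the classification is not needed. The same proof works with $T_r$ replaced by the theory of finite solvable groups of rank at most $r$. A semisimple model of that theory is trivial, so Lemma \ref{L:Semi} can be omitted.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGKS} C. Acciarri, R. M. Guralnick, E. Khukhro and P. Shumyatsky, {\em Rank type conditions on commutators in finite groups}, arXiv:2404.14599.

\bibitem{AM} M. F. Atiyah and I. G. Macdonald, {\em Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{Car} R. W. Carter, {\em Simple Groups of Lie Type}, Wiley, 1972.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, {\em The Classification of the Finite Simple Groups, Number 3}, Math. Surveys Monogr. 40.3, Amer. Math. Soc., 1998.

\bibitem{HK} N. Hempel and U. Karhum\"aki, {\em Solvability of the radical in pseudo-finite groups with the DCC on centralizers up to finite index}, arXiv:2605.03735.

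\bibitem{Kar} U. Karhum\"aki, {\em A note on pseudofinite groups of finite centraliser dimension}, arXiv:2106.05698.

\bibitem{OP} A. Ould Houcine and F. Point, {\em Alternatives for pseudofinite groups}, J. Group Theory 16 (2013), 461--495.

\bibitem{Pal} D. Palac\'in, {\em Finite rank and pseudofinite groups}, J. Group Theory 21 (2018), doi:10.1515/jgth-2018-0007; arXiv:1711.01881.

\bibitem{We} B. A. F. Wehrfritz, {\em Infinite Linear Groups}, Springer, 1973.

\bibitem{We2} B. A. F. Wehrfritz, {\em Automorphism groups of Noetherian modules over commutative rings}, Arch. Math. (Basel) 27 (1976), 276--281.

\end{thebibliography}

\end{document}
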